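\documentclass[doublecol]{epl2}
\usepackage{amssymb,amsmath}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\vs}{\vec\sigma}
\newcommand{\vk}{\vec k}
\newcommand{\vh}{\vec h}
\newcommand{\ve}{\vec\varepsilon}
\newcommand{\cN}{\mathcal N}

\title{Spin-orbit interaction and spin relaxation from low-symmetry defects of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Low-symmetry defects of arbitrary strength}
\institute{}

\abstract{The spin-orbit interaction of a low-symmetry defect in a zinc-blende semiconductor, previously derived in the first order of the defect potential, is obtained to all orders. Near the band edge it is described by one real tensor of lengths, which we find in closed form for any spin-independent defect confined to one cell. Spin flips on dilute defects and precession in their average spin-orbit field turn out to be tied by unitarity. When identical aligned defects are the only scatterers, the two rates are proportional to $\sin^2\delta$ and $\cos^2\delta$, where $\delta$ is the scattering phase, with the same coefficient. Their sum is independent of $\delta$ and exceeds the spin-flip rate by the factor $1/\sin^2\delta$. We also solve the steady-state kinetic equation for such defects exactly, prove a sharp bound on the spin lifetime for any mixture of neutral defects, and extend the relaxation tensor to charged ones.}

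\begin{document}
\maketitle

\section{Introduction}
A localized defect can relax the spin of a conduction electron in two ways. It can flip the spin during a collision, as in the Elliott-Yafet (EY) mechanism~\cite{EY}. It can also contribute to the spin splitting of the band, so that the spin precesses between collisions, as in the D'yakonov-Perel' (DP) mechanism~\cite{DP}. The two processes are usually described by unrelated parameters. For defects that lower the point-group symmetry of a zinc-blende crystal they have a common origin. Chalaev, Vignale and Flatt\'e (CVF)~\cite{CVF} found that such a defect carries a spin-orbit interaction (SOI) which is linear in the wave vector:
\begin{equation}\label{cvf}
\begin{split}
\langle\vk'|\hat H_{\mathrm{SOI}}|\vk\rangle&=\frac{U_cl_1}2\,\vs\cdot\left[\vec V\times(\vk+\vk')\right],\\
l_1&=\frac{2P}3\left(\frac1{E_g}-\frac1{E_g+\Delta}\right).
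\end{split}
\end{equation}
Here $U_c$ and $U_c\vec V$ are the intraband and interband matrix elements of the defect potential, $P$ is the Kane parameter, $E_g$ is the gap and $\Delta$ is the spin-orbit splitting of the valence band. Replacing the defects by white noise, CVF obtained a spin relaxation rate proportional to the momentum relaxation rate $1/\tau$. Equation~\eqref{cvf} is of first order in the potential, which is not small for deep or resonant centers. In addition, white noise omits the average of~\eqref{cvf} over the defect positions.

Several ingredients of a fuller theory are known. Averkiev, Golub and Willander noted that the forward part of a $k$-linear impurity vertex acts as a DP field~\cite{AGW}, and the mean and fluctuating parts of a random Rashba field have been compared in perturbation theory~\cite{random}. The closest work is that of Huang, Chong and Cazalilla~\cite{HCC}. They used a kinetic equation with the full scattering matrix, together with an ansatz for the distribution function, to express the EY and DP rates due to adatoms on graphene through three complex amplitudes. A two-dimensional electron gas with smooth disorder was then treated up to the third order in the potential~\cite{HMC}. Other unified or nonperturbative theories~\cite{Boross,Kakoi} concern the SOI of the host, which is independent of the scatterers.

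In this Letter we first derive the SOI of a short-range defect without expanding in its potential [Eqs.~\eqref{soi} and~\eqref{cell}]. We then obtain the spin relaxation tensor for any mixture of neutral or charged defects [Eq.~\eqref{Gamma}]. For identical aligned neutral defects, which is the ensemble CVF started from, the scattering phase \emph{drops out} of this tensor [Eq.~\eqref{main}], and spin flips account for only a small part of the relaxation unless the defects are resonant. Finally we give the exact spin lifetime for such defects [Eq.~\eqref{exact}] and a sharp bound for mixtures [Eq.~\eqref{bound}]. Our approximations are a low density of defects and a wavelength much larger than a defect.

We describe the host by a Hamiltonian $\hat H_0$ in a basis of localized orbitals. A defect adds a Hermitian operator $\hat W$ that respects time reversal and acts on finitely many orbitals. The two conduction-band Bloch states with wave vector $\vk$ form the columns of a matrix $\psi_{\vk}$, chosen smooth near $\vk=0$ and transforming as a spin 1/2 under time reversal. Their energy is $E=\hbar^2k^2/2m$, their velocity is $v=\hbar k/m$, and the density of states per spin is $\nu$. In a quantum well $\psi_{\vk}$ refers to the lowest subband. The intrinsic spin splitting of the band is set aside until the estimates at the end.

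Let $\hat{\mathcal G}$ be the principal value of $(E-\hat H_0)^{-1}$, with all bands included. Repeated scattering on one defect is summed by the Hermitian reaction matrix~\cite{Taylor}
\begin{equation}\label{Kdef}
\hat K=\hat W+\hat W\hat{\mathcal G}\hat K,\qquad K(\vk',\vk)=\psi_{\vk'}^\dag\hat K\psi_{\vk}.
\end{equation}
The scattering matrix on the energy shell is
\begin{equation}\label{cayley}
\hat S=(1-i\pi\nu K)(1+i\pi\nu K)^{-1}.
\end{equation}
Here and below $\langle\ldots\rangle$ is the average over the directions of $\vk$, and a product of kernels includes this average over the intermediate wave vector. The symbol $\tr$ is the trace of a finite matrix, and $\Tr A=\langle\tr A(\vk,\vk)\rangle$.

\section{The spin-orbit interaction to all orders}
Because $\hat W$ has a finite range, $K(\vk',\vk)$ is a smooth function of both wave vectors at fixed $E$. Time reversal gives
\begin{equation}\label{TR}
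K(\vk',\vk)=\sigma_yK^*(-\vk',-\vk)\sigma_y .
\end{equation}
The Hermitian matrix $K(0,0)$ is therefore a real number $K_0$, which we take to be nonzero. Defining $u(\vk)=K(\vk,0)/K_0$ we can write
\begin{equation}\label{schur}
K(\vk',\vk)=K_0\,u(\vk')u^\dag(\vk)+R(\vk',\vk).
\end{equation}
The remainder $R$ vanishes when either argument is zero, so $R=O(kk')$.

This decomposition isolates the $s$-wave resonance. Suppose that $\lambda\psi_0\psi_0^\dag$ is added to $\hat{\mathcal G}$. By Eq.~\eqref{Kdef}, $K(\vk',\vk)$ acquires the term $\lambda K(\vk',0)K(0,\vk)/(1-\lambda K_0)$, so that
\begin{equation}\label{invariance}
K_0^{-1}\to K_0^{-1}-\lambda,\qquad u\to u,\qquad R\to R .
\end{equation}
A pole of $K_0$ can thus be created or removed without affecting $u$ or $R$. The logarithmic singularity of $\hat{\mathcal G}$ at the bottom of a two-dimensional band has this form and also enters $K_0$ only.

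According to~\eqref{TR}, $u(\vk)=\sigma_yu^*(-\vk)\sigma_y$. In the term of $u$ that is linear in $\vk$, the scalar part must then be imaginary and the coefficients of the Pauli matrices must be real:
\begin{equation}\label{u}
u(\vk)=e^{i\vec d\cdot\vk}\left[1+\vh(\vk)\cdot\vs\right]+O(k^2),\quad \vh(\vk)=\mathsf L\vk ,
\end{equation}
with a real vector $\vec d$ and a real tensor $\mathsf L$. The phase factor only displaces the scatterer and will be omitted. The leading SOI of the defect, to all orders in $\hat W$, is
\begin{equation}\label{soi}
K_{\mathrm{SOI}}(\vk',\vk)=K_0\,\vs\cdot\mathsf L(\vk+\vk').
\end{equation}

From now on we drop $R$ and the $O(k^2)$ part of $u$. These terms, which include the ordinary EY vertex $i\vs\cdot(\vk'\times\vk)$, contain one more power of $k$ than~\eqref{soi}. With $u=1+\vh\cdot\vs$ and $\cN=\langle u^2\rangle=1+\langle h^2\rangle$, the kernel $\hat\Pi(\vk',\vk)=u(\vk')u(\vk)/\cN$ is an orthogonal projector of rank two. Equation~\eqref{cayley} becomes
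\begin{equation}\label{S}
\hat S=1+(e^{2i\delta}-1)\hat\Pi,\qquad\tan\delta=-\pi\nu K_0\cN .
\end{equation}
In the bulk $\tan\delta\approx-ka$, where $a=mK_0/2\pi\hbar^2$ is the scattering length. The spin-dependent and spin-independent amplitudes share the phase $\delta$, which is an instance of Watson's theorem~\cite{Watson}.

\section{The single-cell defect}
We now calculate $\mathsf L$ for a spin-independent defect confined to one cell, using the Koster-Slater method~\cite{KS}. Let $\hat W$ act on the conduction orbital $|S\rangle$ and the valence orbitals $|X_j\rangle$, $j=1,2,3$, centered on one tetrahedral site. The most general such perturbation is
\begin{equation}
\hat W=\begin{pmatrix}U_c&\vec w^{\,T}\\ \vec w&\mathsf U_v\end{pmatrix},
\end{equation}
where $\vec w=U_c\vec V$ is real and $\mathsf U_v$ is a real symmetric $3\times3$ matrix. The cell volume is absorbed into these elements.

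The representations $\Gamma_6$, $\Gamma_7$ and $\Gamma_8$ are inequivalent, so by Schur's lemma the on-site part of $\hat{\mathcal G}$ reduces to three real numbers $g_6$, $g_7$, $g_8$. The projector on $\Gamma_7$ has the elements $\sigma_i\sigma_j/3$. The valence block of the on-site Green's function, and the valence resolvent at the zone center for an energy at the conduction-band edge, are therefore
\begin{equation}\label{gv}
\begin{split}
(\hat g_v)_{ij}&=g_8\delta_{ij}-g_1\sigma_i\sigma_j,\qquad g_1=(g_8-g_7)/3,\\
(\hat G_v)_{ij}&=\frac{\delta_{ij}}{E_g}-\frac{l_1}{2P}\sigma_i\sigma_j .
\end{split}
\end{equation}
We use the convention $\langle S|\hat H_0|X_j\rangle=-iPk_j$. To first order in $k$ the conduction component of $\psi_{\vk}$ is unity and its valence component is $iP\hat G_v\vk$.

The conduction column of Eq.~\eqref{Kdef} consists of $K_0$ and of a vector $\vec K$ of spin matrices, which obey
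\begin{equation}
\begin{split}
K_0&=U_c(1+g_6K_0)+\vec w\cdot\hat g_v\vec K,\\
\vec K&=\vec w\,(1+g_6K_0)+\mathsf U_v\hat g_v\vec K .
\end{split}
\end{equation}
Hence $\vec K=\vec Y(1+g_6K_0)$ and $K_0=\tilde U(1+g_6K_0)$, where
\begin{equation}\label{Y}
\vec Y=\vec w+\mathsf U_v\hat g_v\vec Y,\qquad\tilde U=U_c+\vec w\cdot\hat g_v\vec Y ,
\end{equation}
and
\begin{equation}\label{uY}
u(\vk)=1-iP\,\vk\cdot\hat G_v\vec Y/\tilde U+O(k^2).
\end{equation}
To solve~\eqref{Y} we introduce a real vector and a real symmetric matrix,
\begin{equation}
\vec y=(1-g_8\mathsf U_v)^{-1}\vec w,\qquad\mathsf A=(1-g_8\mathsf U_v)^{-1}\mathsf U_v .
\end{equation}
Then $\vec Y=\vec y-g_1(\mathsf A\vs)\,q$ with $q=\vs\cdot\vec Y$. Multiplying by $\vs$ and using $\vs\cdot\mathsf A\vs=\tr\mathsf A$ gives $q=\vs\cdot\vec y/(1+g_1\tr\mathsf A)$. Since $\vec w+g_8\mathsf A\vec w=\vec y$, we also have $\tilde U=U_c+g_8\vec w\cdot\vec y-g_1(\vs\cdot\vec y\,)q$, that is, $\tilde U=Z/(1+g_1\tr\mathsf A)$ with
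\begin{equation}
Z=(U_c+g_8\vec w\cdot\vec y\,)(1+g_1\tr\mathsf A)-g_1y^2 .
\end{equation}
From~\eqref{gv},
\begin{equation}
\vk\cdot\hat G_v\vec Y=\frac{\vk\cdot\vec y}{E_g}-\left[\vs\cdot\left(\frac{l_1}{2P}+\frac{g_1\mathsf A}{E_g}\right)\vk\right]q .
\end{equation}
The spin-dependent part of~\eqref{uY} now gives
\begin{equation}\label{cell}
\begin{split}
\vh(\vk)&=\frac{\vec y}{2Z}\times\left(l_1+\frac{2P}{E_g}\,g_1\mathsf A\right)\vk,\\
K_0^{-1}&=(1+g_1\tr\mathsf A)/Z-g_6 .
\end{split}
\end{equation}
No expansion in $\hat W$ or in $\Delta$ has been made.

\section{Discussion}
For a weak potential $\vec y/Z\to\vec V$, $g_1\mathsf A\to0$ and $K_0\to U_c$, so Eq.~\eqref{cvf} is recovered. At finite strength there are three differences.

(i) The SOI~\eqref{soi} is resonantly enhanced near $g_6\tilde U=1$, while $\vh$ does not contain $g_6$ and stays regular. At small $k$ a small change of the potential sweeps $\delta$ through the resonance and leaves $\mathsf L$ almost unchanged.

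(ii) A second term appears, with the length $2P/E_g$ in place of $l_1$. This length is much the larger of the two (see Table~\ref{tab}). In GaAs the new term equals the old one already at $|g_1\mathsf A|\approx0.06$.

(iii) The SOI need not have the Rashba form. For a $C_{3v}$ defect with axis $\vec t$, symmetry enforces
\begin{equation}\label{axial}
\vh=\frac l2\,\vec t\times\vk,\qquad|\vec t\,|=1,
\end{equation}
where the length $l$ follows from~\eqref{cell} and reduces to $l_1V$ in first order. For a $C_{2v}$ defect, the difference of the two transverse eigenvalues of $\mathsf A$ adds a term of the linear Dresselhaus form.

For a general defect, $\mathsf L$ is an invariant pseudotensor of its point group, as is the $k$-linear splitting of a gyrotropic crystal~\cite{GG}. The number of its independent components is the group average of $\det\mathsf R\,(\tr\mathsf R)^2$ over the symmetry operations $\mathsf R$. This is zero for $T_d$ and one for each of the maximal subgroups $T$, $D_{2d}$ and $C_{3v}$. Every lowering of the symmetry therefore permits~\eqref{soi}, including the nonpolar ones for which $\vec V=0$. By~\eqref{cell}, a nonpolar defect must involve further orbitals, or have a spin-dependent potential, to realize it.

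\section{Electron spin relaxation}
Consider randomly placed defects of several species $\alpha$ with densities $n_\alpha$. Different orientations count as different species. To leading order in the densities, the $2\times2$ distribution function $\rho_{\vk}$ at energy $E$ obeys the Waldmann-Snider equation~\cite{WS}, derived for impurities in Ref.~\cite{HCC}:
\begin{equation}\label{ws}
\begin{split}
\dot\rho_{\vk}=\sum_\alpha\frac{n_\alpha}\hbar\Big\{&-iT_\alpha(\vk,\vk)\rho_{\vk}+i\rho_{\vk}T_\alpha^\dag(\vk,\vk)\\
&+2\pi\nu\,[T_\alpha\rho T_\alpha^\dag](\vk,\vk)\Big\}.
\end{split}
\end{equation}
Here $\hat S_\alpha=1-2\pi i\nu T_\alpha$, and $\rho$ acts as a multiplication operator. The equation requires $\sum_\alpha n_\alpha|T_\alpha|\ll E$ but places no restriction on the strength of a single defect. It can be rewritten as
\begin{equation}\label{kin}
\dot\rho_{\vk}=\sum_\alpha\frac{\gamma_\alpha}4\left[\hat S_\alpha\rho\hat S_\alpha^\dag-\rho\right](\vk,\vk),\quad\gamma_\alpha=\frac{2n_\alpha}{\pi\hbar\nu}.
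\end{equation}
The rate $\gamma$ equals $4\pi nv/k^2$ in 3D and $4\hbar n/m$ in 2D.

We first solve~\eqref{kin} to second order in the SOI. To cover charged defects as well, we use the parametrization of Stapp \emph{et al.}~\cite{Stapp},
\begin{equation}\label{stapp}
\begin{split}
\hat S&=\hat S_0^{1/2}e^{i\hat B}\hat S_0^{1/2},\\
\hat B(\vk',\vk)&\approx2\left[\ve(\vk')+\ve(\vk)\right]\cdot\vs .
\end{split}
\end{equation}
Here $\hat S_0$ is spin-independent and isotropic, with $s$- and $p$-wave phases $\delta_0$ and $\delta_1$, and $\ve$ is linear in $\vk$. Expansion of~\eqref{S} to first order in $h$ shows that a neutral defect has
\begin{equation}\label{neutral}
\delta_0=\delta,\qquad\delta_1=0,\qquad\ve=\vh\sin\delta .
\end{equation}

An isotropic distribution $\rho=\vec s\cdot\vs$ commutes with $\hat S_0$, so that $\hat S\rho\hat S^\dag-\rho$ equals
\begin{equation}\label{expand}
\hat S_0^{1/2}\left(i[\hat B,\rho]-\tfrac12[\hat B,[\hat B,\rho]]+\ldots\right)\hat S_0^{-1/2}.
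\end{equation}
The operator $\hat B$ connects only the $s$ and $p$ waves, and the outer factors multiply its two blocks by $e^{\pm i(\delta_0-\delta_1)}$. The diagonal of the first term is therefore $-8\cos(\delta_0-\delta_1)(\ve\times\vec s\,)\cdot\vs$. In~\eqref{kin} this is a precession with the frequency
\begin{equation}\label{Omega}
\vec\Omega(\vk)=-2\sum_\alpha\gamma_\alpha\cos(\delta_{0\alpha}-\delta_{1\alpha})\,\ve_\alpha(\vk).
\end{equation}
Being a first angular harmonic, it produces the anisotropic correction $\vec s_1=\tau\vec\Omega\times\vec s$. Here $\tau$ is the transport time due to all scatterers, and we assume $\Omega\tau\ll1$.

By~\eqref{kin}, the average spin changes at the rate
\begin{equation}
\dot s_i=\sum_\alpha\frac{\gamma_\alpha}8\Tr\left[(\hat S_\alpha^\dag\sigma_i\hat S_\alpha-\sigma_i)\rho\right].
\end{equation}
The operator in parentheses is given by~\eqref{expand} with $\rho\to\sigma_i$, $\hat B\to-\hat B$ and $\hat S_0\to\hat S_0^{-1}$. The correction $\vec s_1$ thus contributes $\langle\vec\Omega\times\vec s_1\rangle_i$. For the isotropic part, the single commutator gives a multiple of $\Tr(\hat B\vs)$, which vanishes by time reversal. The double commutator gives $-(\gamma/16)\Tr\{i[\hat B,\sigma_i]\,i[\hat B,\vec s\cdot\vs]\}$. Writing $\hat B=\hat B_j\sigma_j$, and noting that the orbital trace of $\hat B_i\hat B_j$ is $8\langle\varepsilon_i\varepsilon_j\rangle$, we arrive at $\dot{\vec s}=-\mathsf\Gamma\vec s$ with
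\begin{equation}\label{Gamma}
\begin{split}
\mathsf\Gamma&=4\sum_\alpha\gamma_\alpha\mathsf M[\ve_\alpha]+\tau\,\mathsf M[\vec\Omega],\\
\mathsf M_{ij}[\vec f\,]&\equiv\langle f^2\delta_{ij}-f_if_j\rangle .
\end{split}
\end{equation}

The first term describes spin flips. With~\eqref{neutral} and the first-order $\vh$ it has the same dependence on $E$, $\tau$ and $\vec V$ as the CVF rate, but half its magnitude. Our coefficient can be checked by the golden rule. In 2D, for $\vec t$ along the normal $z$, the spin-flip probability per unit time is $\langle|\vh(\vk)+\vh(\vk')|^2\rangle/\tau=l^2k^2/2\tau$, and $s_z$ decays at twice this rate. The same coefficient appears in Ref.~\cite{HMC}.

Now let identical aligned neutral defects be the only scatterers. Then $1/\tau=\gamma\sin^2\delta$ and $\vec\Omega=-2\gamma\vh\sin\delta\cos\delta$, so the two terms of~\eqref{Gamma} are $4\gamma\mathsf M[\vh]\sin^2\delta$ and $4\gamma\mathsf M[\vh]\cos^2\delta$. Their sum is $\mathsf\Gamma=4\gamma\mathsf M[\vh]$, or
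\begin{equation}\label{main}
\begin{split}
\text{in 2D}\quad\mathsf\Gamma&=\frac{16nE}\hbar\left[\tr(\mathsf{LL}^T)-\mathsf{LL}^T\right],\\
\text{in 3D}\quad\mathsf\Gamma&=\frac{16\pi}3nv\left[\tr(\mathsf{LL}^T)-\mathsf{LL}^T\right].
\end{split}
\end{equation}
This is our central result. It holds for $h\ll1$ and $|h\cot\delta|\ll1$; in the bulk the latter means $|\mathsf L|\ll|a|$. In a quantum well the defects are identical if they lie in one plane.

Neither $K_0$ nor $\tau$ appears in~\eqref{main}. When a defect level is tuned through the Fermi energy the mobility passes through a deep minimum, but the spin relaxation rate shows no resonance. Away from resonance the bulk rate exceeds its spin-flip part by $1/(ka)^2$ and scales as $E^{1/2}$ instead of $E^{3/2}$. For the axial defect~\eqref{axial}, the spin along $\vec t$ relaxes with the energy-independent cross-section
\begin{equation}\label{sigma}
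\sigma_s=8\pi l^2/3 .
\end{equation}

For partly aligned axial defects in the bulk, Eq.~\eqref{Gamma} gives
\begin{equation}\label{partial}
\begin{split}
\Gamma_{ij}=\frac{nv\sigma_s}2\Big[&(\delta_{ij}+\overline{t_it_j})\sin^2\delta\\
&+\frac\tau{\tau_d}(p^2\delta_{ij}+p_ip_j)\cos^2\delta\Big].
\end{split}
\end{equation}
The bar is the average over defects, $\vec p$ is the average of $\vec t$, and $1/\tau_d=\gamma\sin^2\delta$ is the defects' share of $1/\tau$. If all orientations are equally populated, only spin flips remain. However, an alignment as weak as $p\sim|\tan\delta|\sqrt{\tau_d/\tau}$ makes precession equally important. Aligned ensembles do occur: nitrogen pairs in GaAs grown by molecular beam epitaxy favor a single $\langle110\rangle$ direction~\cite{Fluegel}.

In a quantum well the two terms can be separated by a classical perpendicular magnetic field. Cyclotron motion with frequency $\omega_c$ divides the DP rate by $1+\omega_c^2\tau^2$~\cite{Ivchenko}. If Larmor precession is negligible, the rate~\eqref{main} is multiplied by $\sin^2\delta+\cos^2\delta/(1+\omega_c^2\tau^2)$, so its saturation value measures $\sin^2\delta$.

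Equation~\eqref{Gamma} also applies to charged defects, whose core is surrounded by a spherical potential tail. (Central-cell spin flips on donors in multivalley crystals were studied in Ref.~\cite{Song}.) Let the tail alone have the scattering matrix $\hat S_t$ with phases $\delta^t_j$, and let it multiply the regular $s$ and $p$ standing waves near the origin by $C_0$ and $C_1$. By the two-potential formula~\cite{Taylor}, $\hat S=\hat S_t^{1/2}\hat S_c\hat S_t^{1/2}$, where $\hat S_c$ is given by~\eqref{cayley} with the reaction matrix of the core taken between these waves. This replaces $u$ by $C_0+C_1\vh\cdot\vs$. To leading order in the size of the core, the tail changes $\hat{\mathcal G}$ there by a multiple of $\psi_0\psi_0^\dag$, which by~\eqref{invariance} leaves $\mathsf L$ intact. The vector $\vec d$ adds to $\hat B$ a spin-independent term that drops out of the commutators above. Hence
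\begin{equation}\label{charged}
\begin{split}
\ve&=(C_1/C_0)\,\vh\sin\eta,\qquad\tan\eta=-\pi\nu K_0C_0^2,\\
\delta_0&=\delta_0^t+\eta,\qquad\delta_1=\delta_1^t .
\end{split}
\end{equation}

For a weakly screened Coulomb tail in the bulk, $C_0^2=2\pi\xi/(1-e^{-2\pi\xi})$ and $C_1^2=(1+\xi^2)C_0^2$~\cite{LL}. Here $\xi=\pm1/ka_B$, the upper sign refers to attraction, and $a_B$ is the Bohr radius. For $|\eta|\ll1$ the spin-flip rate of the core is multiplied by $(1+\xi^2)C_0^4$. On ionized donors at $ka_B\ll1$ it therefore scales as $E^{-1/2}$ instead of $E^{3/2}$, as long as screening is negligible. On negative centers it is exponentially suppressed. The rate for charged defects thus cannot be found by inserting the measured $\tau$ into a formula for neutral ones.

\section{The exact spin lifetime}
For neutral defects the condition $\Omega\tau\ll1$ can be removed. The decay may then be non-exponential, so we define the lifetime through the steady state. We add a source $\sigma_e=\vec e\cdot\vs$, $|\vec e\,|=1$, to the right side of~\eqref{kin}, write the resulting average spin as $\mathsf T\vec e$, and set $\tau_s(\vec e\,)=\vec e\cdot\mathsf T\vec e$. This is the time integral of the polarization after an isotropic injection, and $\mathsf T=\mathsf\Gamma^{-1}$ for exponential decay. Conserved spin components, for which $\tau_s=\infty$, are excluded. The results below are exact for Eqs.~\eqref{S} and~\eqref{kin} with $h<1$.

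For one species let $c=\cot\delta$, $1/\tau=\gamma\sin^2\delta$ and $X=\langle u\rho u\rangle/\cN$. The steady-state equation is
\begin{equation}
\tfrac12\left[(1-ic)u^2\rho+(1+ic)\rho u^2\right]=uXu+\cN\tau\sigma_e .
\end{equation}
A constant may be added to $\rho$, so we can take $X=\vec x\cdot\vs$. In the eigenbasis of $\vh\cdot\vs$, where $u=1\pm h$, the solution is
\begin{equation}\label{elements}
\begin{split}
\rho_{\pm\pm}&=X_{\pm\pm}+\frac{\cN\tau(\sigma_e)_{\pm\pm}}{(1\pm h)^2},\\
\rho_{+-}&=\frac{(1-h^2)X_{+-}+\cN\tau(\sigma_e)_{+-}}{1+h^2-2ich}.
\end{split}
\end{equation}
The imaginary part of $(1+h^2-2ich)^{-1}$ generates vector products with $\vh$, which are odd in $\vk$ and average to zero. Its real part is
\begin{equation}
r=\frac{1+h^2}{(1+h^2)^2+4c^2h^2}.
\end{equation}
Let $\mathsf P_\parallel$ and $\mathsf P_\perp$ project a vector along and across $\vh$, and define
\begin{equation}
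\mathsf J=\langle\mathsf P_\parallel+r(1-h^2)\mathsf P_\perp\rangle,\qquad\mathsf Q=4\langle rh^2\mathsf P_\perp\rangle .
\end{equation}
Substitution of~\eqref{elements} into the definition of $X$ gives
\begin{equation}
\cN\vec x=\langle(1+h^2)\mathsf P_\parallel+r(1-h^2)^2\mathsf P_\perp\rangle\vec x+\cN\tau\mathsf J\vec e .
\end{equation}
Since $1+h^2-r(1-h^2)^2=4rh^2/\sin^2\delta$, this reduces to $\gamma\mathsf Q\vec x=\cN\mathsf J\vec e$. Averaging~\eqref{elements} we obtain
\begin{equation}\label{exact}
\mathsf T=\frac\cN\gamma\,\mathsf{JQ}^{-1}\mathsf J+\cN\tau\left\langle\frac{1+h^2}{(1-h^2)^2}\mathsf P_\parallel+r\mathsf P_\perp\right\rangle .
\end{equation}
For $h\ll1$ and $|c|h\ll1$ this reproduces~\eqref{main}.

Take the axial defect~\eqref{axial} and $\vec e=\vec t$, so that $\mathsf P_\parallel\vec e=0$. In a quantum well with $\vec t$ along the normal, $h=|l|k/2$ is constant and~\eqref{exact} gives $\tau_s=(1+h^2)^2/4\gamma h^2$, or
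\begin{equation}\label{exact2D}
\frac1{\tau_s}=\frac{8nl^2E}{\hbar\,(1+l^2k^2/4)^2}.
\end{equation}
This is exactly independent of $\delta$ for all $\sin\delta\ne0$, including the regime $\Omega\tau\gg1$.

In the bulk let $k\to0$ at fixed $\zeta=|l/a|$. Then $r\to1/(1+\zeta^2\sin^2\theta)$, where $\theta$ is the angle between $\vk$ and $\vec t$. With $f=\langle r\rangle$ we have $\mathsf J\vec t\to f\vec t$ and $c^2\mathsf Q\vec t\to(1-f)\vec t$. Therefore $\tau_s=\tau f/(1-f)$ with $1/\tau=4\pi a^2nv$, that is,
\begin{equation}\label{exact3D}
\frac1{\tau_s}=nv\sigma_s\,\frac{3(1-f)}{2\zeta^2f},\qquad f=\frac{\mathop{\mathrm{arsinh}}\zeta}{\zeta\sqrt{1+\zeta^2}} .
\end{equation}
This limit is a DP problem with arbitrary $\Omega\tau$, of the kind treated for quantum wells in Ref.~\cite{Gridnev}. The factor multiplying $nv\sigma_s$ equals $1$, $0.91$ and $0.49$ at $\zeta=0$, $1$ and $10$, and decreases as $3/(2\ln2\zeta)$ at large $\zeta$. Even for very weak defects, $\tau_s$ depends on the scattering length only logarithmically.

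We next show that no mixture of neutral defects can relax the spin faster than the sum of the rates~\eqref{main}. We allow arbitrary phases $\delta_\alpha$ and tensors $\mathsf L_\alpha$, and any additional elastic spin-independent scattering. For a Hermitian operator $A$ let $A_\alpha=\hat\Pi_\alpha A(1-\hat\Pi_\alpha)$, and let $\|A_\alpha\|^2=\Tr A_\alpha^\dag A_\alpha$. From~\eqref{S},
\begin{equation}
\rho-\hat S_\alpha\rho\hat S_\alpha^\dag=(1-e^{2i\delta_\alpha})\rho_\alpha+\mathrm{h.c.}
\end{equation}
We multiply the steady-state equation by $\rho/2$, and separately by $\sigma_e/2$, and take the trace and the angular average. The additional scattering is dissipative and conserves spin, so it gives a non-negative term in the first case and zero in the second. Using $|1-e^{2i\delta}|=2|\sin\delta|$ we find
\begin{equation}
\begin{split}
\tau_s&\ge\tfrac12\sum_\alpha\gamma_\alpha\sin^2\delta_\alpha\,\|\rho_\alpha\|^2,\\
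1&\le\tfrac12\sum_\alpha\gamma_\alpha|\sin\delta_\alpha|\,\|\rho_\alpha\|\,\|(\sigma_e)_\alpha\| .
\end{split}
\end{equation}
The Cauchy-Schwarz inequality then gives $1/\tau_s\le\frac12\sum_\alpha\gamma_\alpha\|(\sigma_e)_\alpha\|^2$. Furthermore $\|(\sigma_e)_\alpha\|^2=2-\Tr[(\hat\Pi_\alpha\sigma_e)^2]$ and $\langle u\sigma_eu\rangle=\vs\cdot(\cN-2\mathsf M[\vh])\vec e$. It follows that
\begin{equation}\label{bound}
\begin{split}
\frac1{\tau_s(\vec e\,)}&\le\sum_\alpha\gamma_\alpha\left\{1-\left|\vec e-2\mathsf M[\vh_\alpha]\vec e/\cN_\alpha\right|^2\right\}\\
&\le4\sum_\alpha\gamma_\alpha\,\vec e\cdot\mathsf M[\vh_\alpha]\vec e .
\end{split}
\end{equation}
The bound contains no scattering phases. It is sharp, because~\eqref{exact2D} attains the first line for every $\delta$.

We finish with estimates for aligned axial defects in the bulk. The intrinsic splitting $b\,[\sigma_xk_x(k_y^2-k_z^2)+\mathrm{c.p.}]$~\cite{Winkler} adds to $\vec\Omega$ a third angular harmonic, which does not interfere with~\eqref{Omega}. The mean square of this Hamiltonian is $4b^2k^6/35$, against $2(nK_0lk)^2/3$ for the average field of the defects at $|ka|\ll1$. For isotropic scattering and $\Omega\tau\ll1$, the defects therefore dominate $\tr\mathsf\Gamma$ when
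\begin{equation}\label{threshold}
n|K_0l|>\sqrt{6/35}\;bk^2 ,
\end{equation}
whatever the value of $\tau$.

As an illustration take GaAs, with $m=0.067m_0$, $b=27.6$~eV\,\AA$^3$ and $E=26$~meV, and assume $l=l_1$ and $a=5$~\AA. Then $\sin^2\delta\approx0.011$, and~\eqref{threshold} requires $n>1.7\times10^{18}$~cm$^{-3}$. If the defects also determine $\tau$, spin flips alone would need a density about nine times higher. At $n=2\times10^{18}$~cm$^{-3}$ the defect-limited lifetime from~\eqref{sigma} is 23~ps, whereas spin flips alone give 2~ns. At the same energy and $a_B=100$~\AA, the Coulomb factor $(1+\xi^2)C_0^4$ is about 12 for a positive center and 0.03 for a negative one.

\begin{table}
\caption{The length $l_1$ from Ref.~\cite{CVF}, the length $2P/E_g$ of the additional term in~\eqref{cell} for the band parameters of the same reference, and the cross-section~\eqref{sigma} for $l=l_1$.}
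\label{tab}
\begin{center}\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
 &GaAs&GaSb&InP&InAs&ZnSe&CdTe\\\hline
$l_1$ (\AA)&0.84&4.7&0.32&9.1&0.3&1.4\\\hline
$2P/E_g$ (\AA)&14&27&13&51&6.8&12\\\hline
$\sigma_s$ (\AA$^2$)&5.9&190&0.86&690&0.75&16\\\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusion}
Near the band edge, a short-range defect of any strength is characterized by a phase $\delta$ and a real tensor $\mathsf L$. Equation~\eqref{cell} determines both for a single-cell defect, and its first order is the interaction found by CVF. For aligned neutral defects the phase only divides the relaxation between spin flips and precession. The total rate~\eqref{main} is fixed by $\mathsf L$, and the sum of such rates bounds the inverse lifetime for any neutral mixture. Predictions for a particular center require its matrix elements and the on-site Green's functions of the host, which we have not computed. Two consequences can be tested without them: the absence of a resonance in the spin relaxation rate where the mobility has one, and the saturation of that rate in a magnetic field.

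\begin{thebibliography}{99}

\bibitem{EY}
\Name{Elliott R.~J.} \REVIEW{Phys. Rev.}{96}{1954}{266};
\Name{Yafet Y.} \REVIEW{Solid State Phys.}{14}{1963}{1}.

\bibitem{DP}
\Name{D'yakonov M.~I. \and Perel' V.~I.} \REVIEW{Sov. Phys. Solid State}{13}{1972}{3023}.

\bibitem{CVF}
\Name{Chalaev O., Vignale G. \and Flatt\'e M.~E.} \REVIEW{EPL}{98}{2012}{17013}.

\bibitem{AGW}
\Name{Averkiev N.~S., Golub L.~E. \and Willander M.} \REVIEW{J. Phys.: Condens. Matter}{14}{2002}{R271}.

\bibitem{random}
\Name{Glazov M.~M., Sherman E.~Ya. \and Dugaev V.~K.} \REVIEW{Physica E}{42}{2010}{2157};
\Name{Zhang P. \and Wu M.~W.} \REVIEW{New J. Phys.}{14}{2012}{033015}.

\bibitem{HCC}
\Name{Huang C., Chong Y.~D. \and Cazalilla M.~A.} \REVIEW{Phys. Rev. B}{94}{2016}{085414}.

\bibitem{HMC}
\Name{Huang C., Milletar\`i M. \and Cazalilla M.~A.} \REVIEW{Phys. Rev. B}{96}{2017}{205305}.

\bibitem{Boross}
\Name{Boross P., D\'ora B., Kiss A. \and Simon F.} \REVIEW{Sci. Rep.}{3}{2013}{3233}.

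\bibitem{Kakoi}
\Name{Kakoi M., Miniatura C. \and Slevin K.} arXiv:2604.02879 (2026);
\Name{Kakoi M.} arXiv:2611.24346 (2026).

\bibitem{Taylor}
\Name{Taylor J.~R.} \Book{Scattering Theory} (Wiley, New York) 1972.

\bibitem{Watson}
\Name{Watson K.~M.} \REVIEW{Phys. Rev.}{95}{1954}{228}.

\bibitem{KS}
\Name{Koster G.~F. \and Slater J.~C.} \REVIEW{Phys. Rev.}{95}{1954}{1167};
\Name{Hjalmarson H.~P., Vogl P., Wolford D.~J. \and Dow J.~D.} \REVIEW{Phys. Rev. Lett.}{44}{1980}{810}.

\bibitem{GG}
\Name{Ganichev S.~D. \and Golub L.~E.} \REVIEW{Phys. Status Solidi B}{251}{2014}{1801}.

\bibitem{WS}
\Name{Waldmann L.} \REVIEW{Z. Naturforsch. A}{12}{1957}{660};
\Name{Snider R.~F.} \REVIEW{J. Chem. Phys.}{32}{1960}{1051}.

\bibitem{Stapp}
\Name{Stapp H.~P., Ypsilantis T.~J. \and Metropolis N.} \REVIEW{Phys. Rev.}{105}{1957}{302}.

\bibitem{Fluegel}
\Name{Fluegel B. {\it et al.}} \REVIEW{Jpn. J. Appl. Phys.}{57}{2018}{090302}.

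\bibitem{Ivchenko}
\Name{Ivchenko E.~L.} \REVIEW{Sov. Phys. Solid State}{15}{1973}{1048}.

\bibitem{Song}
\Name{Song Y., Chalaev O. \and Dery H.} \REVIEW{Phys. Rev. Lett.}{113}{2014}{167201}.

\bibitem{LL}
\Name{Landau L.~D. \and Lifshitz E.~M.} \Book{Quantum Mechanics: Non-Relativistic Theory} 3rd Edition (Pergamon, Oxford) 1977, \S36.

\bibitem{Gridnev}
\Name{Gridnev V.~N.} \REVIEW{JETP Lett.}{74}{2001}{380}.

\bibitem{Winkler}
\Name{Winkler R.} \Book{Spin-Orbit Coupling Effects in Two-Dimensional Electron and Hole Systems} (Springer, Berlin) 2003.

\end{thebibliography}
\end{document}
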